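\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[margin=1in]{geometry}
\newtheorem*{mtheorem}{Main Result}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rel}{Relation}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\x}[1]{\mathtt{#1}}

\begin{document}
\title{$W(E_6)$-Hodge Integrals and the Degree of the Uniformization of $\cA_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Prym--Tyurin map from the Hurwitz space of $W(E_6)$-covers of
$\mathbb P^1$ to $\cA_6$ has degree $5600$. We express the degree as a cubic Hodge
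integral on a space of admissible covers, and reduce that integral to linear
algebra in dimension $86$.
\end{abstract}

\section*{Introduction}
\subsection*{Results}

The Weyl group $W(E_6)$ permutes the $27$ lines of a cubic surface. Let $\Hur$ be
the moduli space of degree $27$ covers $C\to\mathbb P^1$ with monodromy group
$W(E_6)$, branched at $24$ unordered points, each with a reflection as local
monodromy. Kanev \cite{Ka} attached to such a cover a principally polarized abelian
sixfold inside $JC$. This defines the \emph{Prym--Tyurin map}
$$\PT\colon\Hur\longrightarrow\cA_6$$
between irreducible varieties of dimension $21$. Alexeev, Donagi, Farkas, Izadi and
Ortega \cite{ADFIO} proved Kanev's conjecture that $\PT$ is generically finite. We
determine its degree.

\begin{mtheorem}
The map $\PT$ has degree $5600$. That is, a general principally polarized complex
abelian sixfold is the Prym--Tyurin variety of exactly $5600$ covers in $\Hur$.
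\end{mtheorem}

The proof rests on a formula, Proposition \ref{formula}, for a family of cubic Hodge
integrals. It holds for every simply laced Weyl group of even rank and for Hodge
bundles of any rank.

\subsection*{History and Connections}
\subsubsection*{Degrees of Prym maps}
In dimension five the role of $\PT$ is played by the Prym map
$\mathcal R_6\to\cA_5$. Donagi and Smith \cite{DS} showed that it has degree $27$ by
computing local degrees along special fibers. For $\PT$, the papers
\cite{ADFIO,ADFIO2} describe the ramification, the boundary divisors and the Hodge
classes. They leave the degree undetermined, and we know of no later determination.

The closest work in method is that of Len, Molcho and Nabijou \cite{LMN}. They read
off degrees of Prym maps from Hodge integrals, and recover the number $27$ and several
other known degrees for double and triple covers. Our Proposition \ref{degree} is the
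same reduction. It goes back to Faber's computation of the class of the Jacobian
locus \cite{Fa}.

\subsubsection*{Hodge integrals for nonabelian groups}
Mumford's formula for the Chern character of the Hodge bundle \cite{Mu} has been
extended to covers with any finite group \cite{Ts,Zh,JK}. In principle this
determines every Hodge integral of such covers. In our case the group has order
$51840$, there are $24$ branch points, and the covers with smaller monodromy group
must be removed. Our work consists in bringing the integral into a form that can be
evaluated.

Two of our tools have well known relatives. For symmetric groups, the operator $M$
below has the shape of the quantum part of the Okounkov--Pandharipande operator
\cite{OP}. The model of section \ref{secS} is a variant of the orbifold cohomology
ring of a global quotient \cite{FG}.

\subsection*{Strategy and Techniques}
The degree is a known multiple of
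$\int\mathrm{ch}_{11}(\bE)\,\mathrm{ch}_5(\bE)^2$, where $\bE$ is the rank six Hodge
bundle.
\begin{description}
\item[Vanishing:] the class $\mathrm{ch}_{11}$ is zero on a Hodge bundle of rank less
than six. So when $\mathrm{ch}_5^2$ is expanded in boundary strata, one vertex must
carry all of $\bE$.
\item[Recursion:] topological recursion reduces this vertex to twelve simple branch
points and two nodes. Its contribution $M$ is read off from character tables.
\item[Minimal factorizations:] the other twelve branch points contribute only through
reflection factorizations of minimal length. We count these by intersecting subtori
in the sixth power of an elliptic curve.
\end{description}

\begin{rmk}
The last step is a finite numerical evaluation. All of its input is exact and is
printed in section \ref{tables}. We carried it out in decimal arithmetic, without a
computer. As the degree is an integer, an error below $1/2$ is enough.
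\end{rmk}

\subsection*{Plan of the Paper}
Section \ref{hodge} introduces the Hodge integrals and relates one of them to the
degree. Section \ref{relations} proves the general formula. Section \ref{operators}
makes the operators in that formula explicit for $E_6$. The Main Result is proved in
section \ref{proof}, and section \ref{tables} contains the tables.

\section{$W$-Hodge Integrals}\label{hodge}

Let $W$ be the Weyl group of a simply laced root system of rank $r$, with reflection
representation $V$ and root lattice $\Lambda$. For $w\in W$ and a subgroup $K\subset W$
we put $\ell(w)=\operatorname{codim}V^w$ and $\rk K=\operatorname{codim}V^K$.

\subsection{Admissible covers}
A tuple $\mathbf w=(w_1,\dots,w_b)$ with product $1$ determines a component
$\Mb(\mathbf w)$ of the stack of twisted $W$-covers of $b$-pointed rational curves
\cite{ACV}. This component is flat and proper over $\Mb_{0,b}$. Its degree is the
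number of tuples belonging to it, divided by $|W|$. For a cohomology class $\gamma$ we
write
$$\av_{\mathbf w}(\gamma)=\frac{1}{\deg\big(\Mb(\mathbf w)\to\Mb_{0,b}\big)}
\int_{\Mb(\mathbf w)}\gamma .$$
An integral over a union of components is thus
$|W|^{-1}\sum_{\mathbf w}\av_{\mathbf w}(\gamma)$.

All $\psi$ classes and boundary divisors are pulled back from $\Mb_{0,b}$. By flatness,
the sheets over a boundary divisor, counted with multiplicity, are again indexed by
tuples. Consider the divisor separating the first $m$ points from the others, and put
$w=w_1\cdots w_m$. The tuple $\mathbf w$ contributes
$$\av_{(w_1,\dots,w_m,w^{-1})}(\gamma')\cdot\av_{(w,w_{m+1},\dots,w_b)}(\gamma'')$$
to the integral of a product of classes $\gamma',\gamma''$ from the two sides.

\subsection{The Hodge bundle}
Let $\bE$ be the vector bundle whose fiber at a Galois cover $\widetilde C$ is
$\operatorname{Hom}_W(V,H^0(\omega_{\widetilde C}))$. By Riemann--Roch,
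\begin{equation}\label{rank}
\operatorname{rank}\bE=\tfrac12\sum_i\ell(w_i)-\rk\langle w_1,\dots,w_b\rangle .
\end{equation}
Put $\lambda_i=c_i(\bE)$ and $p_k=k!\,\mathrm{ch}_k(\bE)$. For $k>0$, the class $p_k$
restricts on a boundary divisor to the sum of the classes $p_k$ of the two sides. It
is also compatible with forgetting a point of trivial monodromy.

Write $\det(t-w)=\prod_d(t^d-1)^{m_d(w)}$ with $m_d(w)\in\mathbb Z$, and set
$$f_k(w)=\sum_d m_d(w)\,(d^{-k}-d).$$
The Grothendieck--Riemann--Roch formula \cite{Ts,Zh,JK} states that $p_k=0$ for even
$k>0$, and that for odd $k$
\begin{equation}\label{grr}
p_k=\frac{B_{k+1}}{k+1}\,\Theta_k,\qquad
\Theta_k=-\sum_i f_k(w_i)\psi_i^k+\sum_{D}\iota_{D*}\Big(f_k(w_D)
\sum_{i+j=k-1}(-\psi)^i\psi'^{\,j}\Big).
\end{equation}
Here $D$ runs over the boundary divisors, $w_D$ is the monodromy at the node, and
$\psi,\psi'$ belong to its two branches.

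The formula is usually written with a $\kappa_k$ term and with the weights
$\sum B_{k+1}(\theta)$, summed over the eigenvalues $e^{2\pi i\theta}$,
$0\le\theta<1$, of the monodromy. To obtain \eqref{grr}, use
$\sum_{j<d}B_{k+1}(j/d)=d^{-k}B_{k+1}$ and subtract $r$ times the formula for the
trivial representation, whose Hodge bundle is zero in genus zero.

The vanishing of the even $p_k$ means that $c(t)=\sum\lambda_it^i$ satisfies
$c(t)c(-t)=1$. Hence $\sum_{k>0}p_kt^{k-1}=c'(t)c(-t)$, and in particular
\begin{equation}\label{vanish}
\Theta_k=0\quad\text{if }k>2\operatorname{rank}\bE .
\end{equation}

\subsection{The degree as an integral}
Let $I$ be $1/24!$ times the integral of $\Theta_{11}\Theta_5^2$ over the components
given by $24$ reflections that generate $W(E_6)$.

\begin{prop}\label{degree}
We have $\deg\PT=-\frac{20275200}{7}\,I$. The corresponding integral for a proper
reflection subgroup of rank six is zero.
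\end{prop}

\begin{proof}
The bundle $\bE$ is the Hodge bundle of the family of Prym--Tyurin varieties, called
$\bE^{(-5)}$ in \cite{ADFIO}. On a resolution of the rational map to a toroidal
compactification $\overline\cA_6$, it is the pull-back of the Hodge bundle, because
semiabelian extensions are unique.

Put $\zeta_i=|B_{2i}|/2i$, so that
$$(\zeta_1,\dots,\zeta_6)=\big(\tfrac1{12},\tfrac1{120},\tfrac1{252},\tfrac1{240},
\tfrac1{132},\tfrac{691}{32760}\big).$$
By Hirzebruch--Mumford proportionality, $\lambda_1\cdots\lambda_6$ has integral
$2^{-6}\prod\zeta_i$ on the stack $\overline\cA_6$ \cite{vdG}. A general cover has no
automorphisms, since $W(E_6)$ has trivial center, while a general abelian variety has
two. So the map of stacks has degree $2\deg\PT$.

We have $p_{11}=-\lambda_5\lambda_6$. This class is annihilated by $\lambda_5$ and
$\lambda_6$. Modulo these two classes,
$$p_5=\lambda_2\lambda_3-3\lambda_1\lambda_4,\quad \lambda_4^2=0,\quad
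\lambda_3^2=2\lambda_2\lambda_4,\quad \lambda_2^2=2\lambda_1\lambda_3-2\lambda_4 .$$
It follows that $p_{11}p_5^2=2\lambda_1\cdots\lambda_6$. Therefore
$-\zeta_6\zeta_3^2\,I=\frac1{16}\deg\PT\cdot\prod\zeta_i$, which is the first claim.

The proper reflection subgroups of rank six have type $A_5+A_1$ or $3A_2$. For them
$\bE$ is a sum of Hodge bundles of curves whose genera add up to six. These curves
depend on at most $15$ moduli, so a class of degree $21$ in the $\lambda_i$ vanishes.
\end{proof}

\section{Relations}\label{relations}

In this section $r$ is even and $g\ge1$. We abbreviate
$$\mu=\Theta_{2g-1},\qquad \Theta=\Theta_{r-1},\qquad f=f_{r-1}.$$
The class $\mu\Theta^2$ has top degree when there are $2g+2r$ branch points.

\subsection{Keeping track of the monodromy group}
Consider triples $(w,K,n)$, where $K$ is a reflection subgroup, $w\in K$, and $n\ge0$
is called the degree. They multiply by the rule
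$$(w,K,n)(w',K',n')=(ww',\langle K,K'\rangle,n+n').$$
The conjugation invariant linear combinations form a commutative algebra $\cZ$. It
contains
$$S=\sum_{s\text{ a reflection}}(s,\langle s\rangle,1).$$
We let $f$ act by multiplying $(w,K,n)$ by $f(w)$.

Let $\epsilon(K)$ be the determinant of the root lattice of $K$ if $\rk K=r$, and zero
otherwise. Define $\langle\alpha,\beta\rangle$ by adding the coefficients of the
triples $(1,K,n)$ in $\alpha\beta$, weighted by $\epsilon(K)$. The operators $S$ and
$f$ are self-adjoint.

For a class $\gamma$ we define the correlator
$\cor{\alpha_1\psi^{i_1},\dots,\alpha_m\psi^{i_m}}^\gamma$ in the same way. We expand
$\sum_b\alpha_1\cdots\alpha_mS^b/b!$, and we give each term with product $(1,K,n)$ the
weight $\epsilon(K)\av(\gamma\psi_1^{i_1}\cdots\psi_m^{i_m})$. With no insertions,
Proposition \ref{degree} gives
\begin{equation}\label{I}
\cor{\ }^{\mu\Theta^2}=3\cdot51840\cdot I\qquad(W=W(E_6),\ g=6).
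\end{equation}

By M\"obius inversion, $\epsilon$ is a linear combination of the indicator functions
of the conditions $K\subset K'$. So our correlators are linear combinations of the
usual genus zero correlators of the stacks $BK'$. In particular they obey the string
equation and the topological recursion relations.

The \emph{defect} of $(w,K,n)$ is $n+\ell(w)-2\rk K$. For a product of $n$ reflections
it is twice the rank \eqref{rank} for the tuple $(s_1,\dots,s_n,w^{-1})$. Only triples
of nonnegative defect will occur. We call a combination of triples of positive defect
\emph{negligible}, and write $\equiv$ for equality modulo such elements.

Finally, define a self-adjoint operator $M$ on $\cZ$, of degree zero, by
$$M(w,K,n)=\sum_{s_1,\dots,s_{2g}}\av_{(w,s_1,\dots,s_{2g},w'^{-1})}(\mu)\,
\big(w',\langle K,s_1,\dots,s_{2g}\rangle,n\big),\qquad w'=ws_1\cdots s_{2g}.$$

\begin{lemma}\label{negl}
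\begin{enumerate}
\item In a nonzero term of $M$ we have $V^w=V^{w'}$, and all the $s_i$ lie in one
irreducible factor of the parabolic subgroup fixing $V^w$. In particular $M1=0$.
\item The operators $S$, $f$ and $M$ do not decrease the defect.
\item If $\deg\alpha+\deg\beta=2r$ and $\alpha\equiv0$, then
$\langle\alpha,\beta\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Hodge bundle has rank
$g+\frac12(\ell(w)+\ell(w'))-\rk\langle w,s_1,\dots,s_{2g}\rangle\le g$. By
\eqref{vanish} equality must hold, so $V^w=V^{w'}$ and the $s_i$ fix this space. The
bundle is a direct sum over the irreducible factors of the parabolic subgroup. By
\eqref{vanish} again, one summand must have rank $g$.

(2) Multiplication by a reflection changes $\ell$ by $\pm1$. If it raises $\rk K$, its
root is not orthogonal to $V^w$, so it raises $\ell$. This settles $S$. The case of
$f$ is clear, and that of $M$ follows from (1).

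(3) If $w\in K\cap K'$, then $\rk\langle K,K'\rangle\le\rk K+\rk K'-\ell(w)$. The right
side equals $r$ minus half the sum of the two defects.
\end{proof}

\subsection{Descendants of $\mu$}
Put
$$B(x)=\frac1{(2g-1)!}\int_0^1\sigma^{2g-1}e^{-\sigma xS}Me^{\sigma xS}\,d\sigma .$$

\begin{rel}\label{desc}
For $\alpha,\beta\in\cZ$,
\begin{align*}
\sum_i x^{i+1}\cor{\beta\psi^i}^\mu&=\langle e^{xS},B(x)\beta\rangle,\\
\sum_{i,j}x^iy^j\cor{\alpha\psi^i,\beta\psi^j}^\mu&=
\frac{x\langle e^{xS}B(x)\alpha,e^{yS}\beta\rangle
+y\langle e^{xS}\alpha,e^{yS}B(y)\beta\rangle}{x+y}.
\end{align*}
\end{rel}

\begin{proof}
Let $\varepsilon^2=0$. The class $1+\varepsilon\mu$ is multiplicative on the boundary.
Use this class in the correlators, replace $S$ by $tS$, and let $R(x)$ be the operator
with
$$\langle\alpha,R(x)\beta\rangle=\langle\alpha,\beta\rangle+
\sum_ix^{i+1}\cor{\alpha,\beta\psi^i}.$$
Topological recursion gives
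$$\partial_tR=x\Big(S+\varepsilon\frac{t^{2g-1}}{(2g-1)!}M\Big)R,\qquad R|_{t=0}=1 .$$
So $R(x)=e^{xS}(1+\varepsilon xB(x))$ at $t=1$. The first identity follows by taking
$\alpha=1$ and applying the string equation. The second is the coefficient of
$\varepsilon$ in the standard two-point formula \cite{Gi}
$$(x+y)\sum x^iy^j\cor{\alpha\psi^i,\beta\psi^j}
=\langle R(x)\alpha,R(y)\beta\rangle-\langle\alpha,\beta\rangle.\qedhere$$
\end{proof}

Every $\mu$-correlator below involves $2g+2r$ reflections in all, counting those inside
the insertions. The operator $M$ uses $2g$ of them. So Relation \ref{desc} expresses
the correlator through pairings of total degree $2r$. By Lemma \ref{negl},
\emph{negligible insertions may be dropped}.

\subsection{Removing the classes $\Theta$}
Put
$$\xi=\sum_{m=1}^{r}(-\psi)^{r-m}\frac{f(S^m)}{m!},\qquad
\eta=\sum_{m=1}^{2r-1}(-\psi)^{2r-1-m}\frac{f^2(S^m)}{m!},\qquad
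y_j=\sum_{m}(-1)^{j-m}\binom jmS^{j-m}f(S^m).$$

\begin{rel}\label{remove}
We have $y_j\equiv0$ for $j>r$, and
$$\cor{\ }^{\mu\Theta^2}=\cor{\xi,\xi}^\mu+\cor{\eta}^\mu .$$
\end{rel}

\begin{proof}
Expand one factor $\Theta$ by \eqref{grr}. On a boundary divisor, $\mu$ is a sum of two
terms. In each term, call the side without $\mu$ the tail.

If the remaining factor $\Theta$ lies on the tail, the tail has a nonzero Hodge bundle,
so it gives a negligible insertion. Otherwise a tail with $m$ reflections needs
$\psi'^{\,m-2}$, and it gives the $m$-th term of $\xi$. The term $m=1$ comes from the
$\psi_i^{r-1}$ in \eqref{grr}. Hence
$$\cor{\ }^{\mu\Theta^2}=\cor{\xi}^{\mu\Theta}.$$

Next consider a tail that carries the insertion $\xi$, some reflections, and
$\psi'^{\,j}$ at its node. Put $N=j+r+1$. Since
$\int_{\Mb_{0,i+j+3}}\psi^i\psi'^{\,j}=\binom{i+j}i$, this tail contributes the element
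$$T_N=\sum_{m=1}^r(-1)^m\binom{N-m-1}{r-m}\frac{S^{N-m}f(S^m)}{(N-m)!\,m!}.$$
Now apply \eqref{grr} to a tail with $N$ reflections and the class
$\Theta\psi'^{\,j}$. The result is $T_N-f(S^N)/N!$, where the second term comes from
the $\psi$ term at the node. This element is negligible by \eqref{vanish}, so
\begin{equation}\label{lagrange}
f(S^N)\equiv N!\,T_N\qquad(N>r).
\end{equation}
This is Lagrange's interpolation formula with nodes $0,\dots,r$. It shows that
$m\mapsto S^{j-m}f(S^m)$ is a polynomial of degree at most $r$, modulo negligible
elements. Its $j$-th difference $y_j$ is therefore negligible for $j>r$.

Finally expand $\Theta$ in $\cor{\xi}^{\mu\Theta}$. There are three kinds of terms.
\begin{itemize}
\item The reflections, and the tails that do not contain the insertion, give
$\cor{\xi,\xi}^\mu$.
\item The $\psi$ term at the insertion gives the terms $m\le r$ of $\eta$.
\item The tails that contain the insertion give $(-\psi)^{2r-1-N}f(T_N)$ for
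$r<N<2r$. By \eqref{lagrange} these are the remaining terms of $\eta$.\qedhere
\end{itemize}
\end{proof}

\subsection{The cubic formula}

\begin{prop}\label{formula}
The integral $\cor{\ }^{\mu\Theta^2}$ is the coefficient of $x^{2r}$ in
$$\big\langle f(e^{xS}),\,B(x)f(e^{-xS})\big\rangle-
\big\langle e^{xS},\,B(x)f^2(e^{-xS})\big\rangle .$$
\end{prop}

\begin{proof}
By Relation \ref{desc} and $M1=0$, the second term contributes $\cor{\eta}^\mu$. For
the first term, put
$$Y(x)=e^{xS}f(e^{-xS})=\sum Y_jx^j,\qquad Z(x)=e^{xS}B(x)f(e^{-xS})=\sum Z_jx^j .$$
By Relation \ref{desc}, $\cor{\xi,\xi}^\mu$ is the coefficient of $x^ry^r$ in
$$\frac{x\langle Z(x),Y(y)\rangle+y\langle Y(x),Z(y)\rangle}{x+y}.$$
The element $Y_j=(-1)^jy_j/j!$ is negligible for $j>r$. So the part of degree $2r$ of
this series is
$$\sum_{j\le r}\langle Y_j,Z_{2r-j}\rangle\,(xy)^j\,
\frac{x^{2r-2j+1}+y^{2r-2j+1}}{x+y}.$$
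Its middle coefficient is $\sum_j(-1)^j\langle Y_j,Z_{2r-j}\rangle$. This is the
coefficient of $x^{2r}$ in
$\langle Y(-x),Z(x)\rangle=\langle f(e^{xS}),B(x)f(e^{-xS})\rangle$. Now apply
Relation \ref{remove}.
\end{proof}

\noindent\textbf{Example: trigonal curves.} Take $W=S_3$. By section \ref{secM}, $M$
multiplies transpositions by $2(4^g-1)$ and $3$-cycles by $3(9^g-1)$. Let $I_g$ be the
integral of $\Theta_{2g-1}\Theta_1^2$ over the space of trigonal covers of genus $g$.
Proposition \ref{formula} gives
$$6(2g-1)!\,I_g=\tfrac34(9^g-1)\Big(\tfrac{49}{2g+1}-\tfrac{128}{2g+2}
+\tfrac{81}{2g+3}\Big)-2(4^g-1)\Big(\tfrac{28}{2g+1}-\tfrac{64}{2g+2}
+\tfrac{36}{2g+3}\Big).$$
This vanishes for $g\le3$, as it must, and $I_4=1/630$. A general curve of genus four
has two trigonal pencils, so we recover the known value
$\int_{\Mb_4}\lambda_2\lambda_3\lambda_4=1/87091200$.

\section{The Operators $S$ and $M$}\label{operators}

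We now take $W=W(E_6)$. Table 1 lists its conjugacy classes in Carter's notation
\cite{Ca} and assigns a letter to each.

\subsection{A finite model for $S$}\label{secS}
Let $E$ be an elliptic curve and $T=\operatorname{Hom}(\Lambda,E)$. Let $T_K\subset T$
be the subgroup on which the roots of $K$ vanish. If $(w,K,n)$ has defect zero, then
$T_K$ has codimension $e=(n-\ell(w))/2$ in $T^w$. We replace this triple by the class
$[T_K]\in H^{2e}(T^w)$, and we replace negligible triples by zero. No information that
we need is lost:
\begin{itemize}
\item If $\rk K=6$, then $\epsilon(K)=3\,|T_K|$. So the pairing in total degree $12$ is
three times the intersection pairing on $T^w$.
\item If $\ell(ws)>\ell(w)$, multiplication by the reflection $s$ restricts the class
to $T^w\cap T_{\langle s\rangle}$, which is a union of components of $T^{ws}$. When the
product is negligible, the root of $s$ is locally constant on $T_K$ and the
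restriction is zero.
\item If $\ell(ws)<\ell(w)$, we call $s$ a \emph{descent} of $w$. Multiplication by $s$
then keeps the components of $T^w$ that lie in $T_{\langle s\rangle}$ and pushes
forward to $T^{ws}$. This is adjoint to the previous operation.
\end{itemize}

\noindent\textbf{Components.} Put $\Lambda_w=\Lambda\cap(V^w)^\perp$. The roots of a
shortest reflection factorization of $w$ span a sublattice $L$ of finite index in
$\Lambda_w$. Every reflection subgroup $K\ni w$ contains such a factorization, so $T_K$
lies in one of the groups $T_L=\operatorname{Hom}(\Lambda/L,E)$. For $21$ of the $25$
classes, $L=\Lambda_w$, and only the identity component of $T^w$ occurs.

The exceptional classes are $4A_1$, $A_3+2A_1$, $A_5+A_1$ and $3A_2$. They have
respectively $3,3,3,4$ lattices $L$, of index $2,2,2,3$. Two of the groups $T_L$ meet
only in the identity component. For these $w$ we put one and the same cohomology class
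on all components of $T_L$, and sum over $L$.

Classes of this shape are preserved by $S$. Indeed, a descent to an ordinary class
lies in exactly one $L$. A descent to an exceptional class lies in all of them and
matches the lattices bijectively. No ordinary class descends to an exceptional one.

\medskip
\noindent\textbf{Coordinates.} On a component of $T^w$ that it meets, the class of
$T_K$ is a symmetric operator on $\bigwedge^eV^w$. Namely, the root lattice of $K$
projects onto a lattice $\overline L\subset V^w$ of rank $e$, and the operator is
$\det\overline L$ times the orthogonal projector onto $\bigwedge^e\overline L$.
Restriction of classes is compression of operators. In top degree the identity
operator has integral $\det\Lambda_w/3$.

For an element of $\cZ$, the operator commutes with the centralizer of $w$. It is
therefore a scalar on each of the following irreducible, pairwise distinct
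\emph{blocks}.
\begin{itemize}
\item For the classes $\x p,\x t,\x u,\x v,\x g,\x i,\x j$ we have $V^w=U\oplus Z$ with
$Z$ a line. The blocks are $\bigwedge^eU$ and $\bigwedge^{e-1}U\otimes Z$, labelled
$\x U$ and $\x Z$. For $\x t$, the roots in $V^w$ span $Z$. For $\x g$, the line $Z$ is
that of the factor $2A_1$. In the other cases the roots in $V^w$ span $U$.
\item For $\x c$, the space $V^w$ is a sum of two root planes $U_1,U_2$, which the
centralizer exchanges. Only $\bigwedge^2V^w$ is reducible. Its blocks are
$\bigwedge^2U_1\oplus\bigwedge^2U_2$ and $U_1\otimes U_2$, labelled $\x d$ and $\x x$.
\item In the remaining cases $\bigwedge^eV^w$ is a single block.
\end{itemize}
These scalars are our coordinates. In degrees $0,\dots,12$ there are
$$1,\ 1,\ 3,\ 4,\ 11,\ 13,\ 20,\ 13,\ 11,\ 4,\ 3,\ 1,\ 1$$
of them, or $86$ in all.

A block $\mathcal B$ pairs only with the complementary block $\mathcal B^c$ of the
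same class, with weight $\dim\mathcal B$ times the \emph{mass} of the class. The mass
is the size of the class times $\det\Lambda_w$. For the exceptional classes the
components contribute a further factor, namely $3^2+3\cdot3=18$, or $4^2+4\cdot8=48$
for $3A_2$.

\medskip
\noindent\textbf{The matrix.} Let $P_{\mathcal B}$ be the projector onto $\mathcal B$.
Consider a block $\mathcal B$ of $w$ and a block $\mathcal B'$ of a class of length
$\ell(w)-1$. The entry of $S$ from $\mathcal B'$ to $\mathcal B$ is
$$\frac1{\dim\mathcal B}\sum_s\operatorname{tr}(P_{\mathcal B}P_{\mathcal B'}),$$
summed over the descents of $w$ to that class. The entries that lower $\ell$ follow by
adjointness.

The traces depend only on the position of the line $Z$ of $ws$ relative to the
summands of $V^w$. This position is read off from the root system and recorded in
Table 1. For a descent from $\x u$ to $\x c$, the space $V^w$ contains one of
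$U_1,U_2$. For a descent from $\x v$ to $\x c$, its normal vector makes equal angles
with both planes. The resulting matrix is Table 2.

\subsection{The operator $M$}\label{secM}
On a component of $T^w$, the operator $M$ counts only reflections whose roots vanish
there. On the identity component it therefore acts as in the class algebra of the
parabolic subgroup fixing $V^w$. On the other components of $T_L$ it acts as in the
class algebra of the Weyl group of $L$. So it is enough to find $M$ on ordinary class
algebras. Put $k=2g-1$.

\begin{lemma}\label{char}
Let $\chi\ne\chi'$ be irreducible characters, and let $c,c'$ be the eigenvalues of $S$
on them. For the usual inner product of class functions,
$$(\chi,M\chi')=-(c-c')^{k+1}(\chi,f_k\chi').$$
These entries and the condition $M1=0$ determine $M$.
\end{lemma}

\begin{proof}
Apply \eqref{grr} with the insertions $\chi$, $\chi'$ and $k+1$ reflections. The
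convolution product of $\chi$ and $\chi'$ is zero. So the only terms that survive are
those in which $f_k$ stands between them.

The divisors separating $\chi$ and $m$ reflections from the other points contribute
$$-(-1)^m\binom{k+1}mc^mc'^{\,k+1-m}(\chi,f_k\chi')\qquad(1\le m\le k).$$
The $\psi$ terms at the two insertions supply $m=0$ and $m=k+1$. Finally, the unit of
the class algebra involves every character, so $M1=0$ fixes the diagonal.
\end{proof}

\noindent\textbf{Type $A$.} Identify the class algebra of $S_n$ with the energy $n$
part of fermionic Fock space, with bosons $\alpha_d$. Then
$f_k=\sum_{d>0}d^{-k-1}\alpha_{-d}\alpha_d-n$.

An off-diagonal term of $\alpha_{-d}\alpha_d$ moves two fermions, $a\to a+d$ and
$b+d\to b$. It changes the eigenvalue of $S$ by $d(a-b)$. The same transition occurs
with the opposite sign in $\alpha_{-x}\alpha_x$, where $x=|a-b|$. Hence Lemma
\ref{char} gives
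$$M=\sum_{x>0}x^{k+1}\alpha_{-x}\alpha_x-n .$$
In other words, $M$ multiplies a permutation by $\sum d(d^{k+1}-1)$, summed over its
cycle lengths $d$.

\medskip
\noindent\textbf{Type $D$.} For signed permutations we use two species of fermions,
with bosons $\alpha^1,\alpha^2$. Positive and negative cycles correspond to
$\alpha^\pm=(\alpha^1\pm\alpha^2)/\sqrt2$. The operator $S$ is twice the sum of the two
operators of type $A$, and
$$f_k=\sum_{d>0}(2d)^{-k-1}\Big[\alpha^1_{-d}\alpha^1_d+\alpha^2_{-d}\alpha^2_d
+(2^{k+1}-1)(\alpha^1_{-d}\alpha^2_d+\alpha^2_{-d}\alpha^1_d)\Big]-n .$$
The same exchange of fermions gives
$$M=\sum_{x>0}x^{k+1}\Big[\alpha^+_{-x}\alpha^+_x+\alpha^-_{-x}\alpha^-_x
+(2^{k+1}-1)\Gamma_x\Big]-n,\qquad \Gamma_x=J^+_{-x}J^-_x+J^-_{-x}J^+_x ,$$
where the currents $J^\pm$ move a fermion from one species to the other.

These currents are the vertex operators of charge $\pm\sqrt2$ for $\alpha^-$. Let $u$
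be a class function on $W(D_n)$ supported on elements with only negative cycles. By
Wick's formula,
$$\sum_wu(w)(\Gamma_xu)(w)=\frac1{|W(D_n)|}\sum_{\rho\,\vdash\,n-x-1}\
\prod_d\frac{(2/d)^{\rho_d}}{\rho_d!}\,
\Big(\sum_wu(w)\det(1-w)\,G_\rho(w)\Big)^2,$$
$$G_\rho(w)=\prod_d\sum_i\binom{\rho_d}i\binom{n_d(w)}i\,i!\,(-d/2)^i .$$
Here $\rho_d$ counts the parts of $\rho$ equal to $d$, and $n_d(w)$ counts the
$d$-cycles of $w$.

From now on $k=11$. Define integers $\nu_n$ by $\sum_{n\mid x}\nu_n=x^{12}$, and put
$q(u)=\sum_wu(w)(Mu)(w)$. Let $\x k,\x l,\x m$ be the values of $u$ on the classes
$D_4$, $D_4(a_1)$, $4A_1$. Let $\x D,\x E,\x F$ be its values on $D_5$, $D_5(a_1)$,
$A_3+2A_1$. We obtain
\begin{align*}
q_{D_4}={}&\nu_2\big[96\x l^2+\tfrac83(8\x k+\x m)^2\big]+96\nu_3\x k^2
+\tfrac83\nu_4(4\x k+3\x l-\x m)^2+\tfrac43\nu_6(8\x k+3\x l+\x m)^2,\\
q_{D_5}={}&\nu_2\big[1920\x D^2+640\x E^2+80\x F^2\big]
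+\tfrac{80}3(\nu_2+\nu_4)(4\x E-\x F)^2+480\nu_3\x E^2+1440\nu_4\x D^2\\
&+\tfrac{80}3\nu_6(3\x D+4\x E-\x F)^2+\tfrac{160}3\nu_8(3\x D+2\x E+\x F)^2 .
\end{align*}

\noindent\textbf{Type $E_6$.} By Lemma \ref{negl}, the only unknown part of $M$ is now
a symmetric $5\times5$ block, on the classes with $\ell=6$. Put $V_i=\bigwedge^iV$.
Define the irreducible characters
$$\chi_{64}=V_1V_2-V_3-V_1,\qquad \chi_{90}=\textstyle\bigwedge^2V_2-V_2 .$$
On these five classes, $V_0,V_1,V_2,V_3,\chi_{64}$ form a basis, and
$\chi_{90}=-V_2-V_3-\chi_{64}$.

Write $[x]=x^{12}$, and let a prime denote the twist by the sign character. Lemma
\ref{char} gives the following values of $(\chi,M\chi')$.
$$\begin{array}{l|l}
(V_0,V_0')&[12]+[9]-[8]-[6]\\
(V_0,V_1)&-[12]+[6]+[4]-[3]-[2]+[1]\\
(V_0,V_2),\ (V_2,V_2')&[12]-[6]-[4]+[3]\\
(V_0,V_3),\ (V_1,V_2),\ (V_2,V_3)&-[12]+[6]+[4]-[3]\\
(V_1,V_1')&[12]-[4]\\
(V_1,V_3)&[12]-[6]-[4]+[2]\\
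(V_0,\chi_{64})&[9]-[3]\\
(V_1,\chi_{64})&-[5]+[3]\\
(V_2,\chi_{64}),\ (V_3,\chi_{64})&-[3]+[1]\\
(\chi_{64},\chi_{64}')&[9]-[2]\\
(V_3,\chi_{90})&0
\end{array}$$
Subtracting the known contributions of the other twenty classes determines all fifteen
entries of the block. Let $\x H,\x I,\x J,\x K,\x P$ be the values of $u$ on $E_6$,
$E_6(a_1)$, $E_6(a_2)$, $A_5+A_1$, $3A_2$. The result is
\begin{align*}
q_{E_6}={}&\nu_2\big[34560\x H^2+3840(\x J-\x K)^2\big]+960\nu_4(3\x H+\x J+2\x K)^2\\
&+\nu_3\big[51840\x I^2+8640\x K^2+90(18\x H-3\x J+\x P)^2+360(3\x J+\x P)^2\big]\\
&+\nu_6\big[1920(3\x H-\x J+\x K)^2+180(6\x H+8\x I+\x J-4\x K+\x P)^2\big]\\
&+90\nu_9(6\x H+16\x I+3\x J-\x P)^2+90\nu_{12}(6\x H+8\x I+\x J+8\x K+\x P)^2 .
\end{align*}

\noindent\textbf{Passing to the model.} The bilinear form
$\langle\,\cdot\,,M\,\cdot\,\rangle$ is obtained from the pairing by replacing the
masses with one quadratic form in the letters of Table 1. It has three parts.
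\begin{enumerate}
\item An ordinary class of type $\sum A_{d-1}$ contributes its mass times
$\sum d(d^{12}-1)$.
\item The identity components of the remaining classes contribute
$45\cdot4\,q_{D_4}+27\cdot4\,q_{D_5}+3\,q_{E_6}$, with the substitutions
$\x m=3\x n$, $\x F=3\x G$, $\x K=3\x L$, $\x P=4\x Q$. Each factor is the number of
parabolic subgroups of that type times $\det\Lambda_w$.
\item On the other components, the formula of type $A$ gives
$$1620\cdot8\nu_2\,\x n^2+19440(8\nu_2+4\nu_4)\x G^2
+38880(8\nu_2+6\nu_3+6\nu_6)\x L^2+7680\cdot9\nu_3\,\x Q^2 .$$
\end{enumerate}
The total is $91\sum_\varphi c(\varphi)\varphi^2$. The $37$ linear forms $\varphi$ and
their coefficients $c(\varphi)$ are listed in Table 4.

\section{Proof of Main Result}\label{proof}

We apply Proposition \ref{formula} with $r=g=6$. To shorten the numbers we replace
$f_5$ by $f=f_5/7$, also in the definition of the $y_j$. This divides the integral
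by $49$.

\medskip
\noindent\textbf{Step 1: a finite sum.} Define
$$a_n=S^n,\qquad v_{n,j}=\binom njS^{n-j}y_j,\qquad
h_i=\binom{24}i\Big/\binom{12}i,$$
$$\Phi_n=\sum_{m=1}^n(-1)^m\binom{24}m\binom{11+n-m}{11}S^{n-m}f^2(a_m).$$
In the first term of Proposition \ref{formula}, substitute
$f(e^{xS})\equiv e^{xS}\sum_{j\le6}y_jx^j/j!$. Then evaluate both terms using
$\int_0^1\sigma^i(1-\sigma)^jd\sigma=i!\,j!/(i+j+1)!$. This gives
$$\frac{24!}{49}\cor{\ }^{\mu\Theta^2}=\sum_{n=0}^{12}\Big[(-1)^n\binom{12}n
\sum_{j,j'=1}^6h_{j+j'}\langle v_{n,j},Mv_{12-n,j'}\rangle
-\langle\Phi_n,Ma_{12-n}\rangle\Big].$$

The classes that occur in one linear form $\varphi$ share the same blocks. For a block
$\mathcal B$ of degree $n$, let $\varphi_{\mathcal B}$ denote $\varphi$ evaluated on
the $\mathcal B$-coordinates. Put
$$\Psi(\varphi)=\sum_{\mathcal B}\dim\mathcal B\Big[(-1)^n\binom{12}n
\sum_{j,j'}h_{j+j'}\,\varphi_{\mathcal B}(v_{n,j})\,\varphi_{\mathcal B^c}(v_{12-n,j'})
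-\varphi_{\mathcal B}(\Phi_n)\,\varphi_{\mathcal B^c}(a_{12-n})\Big].$$
By Proposition \ref{degree} and \eqref{I},
\begin{equation}\label{final}
\deg\PT=-\frac1{N}\sum_\varphi c(\varphi)\Psi(\varphi),\qquad
N=\frac{7\cdot3\cdot51840\cdot24!}{20275200\cdot49\cdot91}=7471147980054528000 .
\end{equation}

\noindent\textbf{Step 2: evaluation.} The vectors $a_n$, $y_j$, $v_{n,j}$ and $\Phi_n$
are obtained by iterating Table 2 and multiplying by the values of $f$ in Table 1. The
$y_j$ are listed in Table 3.

As an example we compute the largest term of \eqref{final}, which belongs to
$\varphi=6\x H+8\x I+\x J+24\x L+4\x Q$. There is one block, of degree six. We find
$$\varphi(a_6)=995328,\qquad \varphi(\Phi_6)\approx1158656687.26293,$$
$$\big(\varphi(v_{6,j})\big)_{j=1}^6=
(-1679616,\ 1004160,\ -300600,\ 44824.8,\ -2818.8,\ 44).$$
The sum over $j,j'$ is approximately $1229172222782.0451$. Hence
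$\Psi(\varphi)\approx-17488309369427$, and the contribution to the degree is
$61908595.90$.

All $37$ contributions are given in the last column of Table 4, each to within
$0.01$. Their sum is $5600.00$. The integer $\deg\PT$ therefore differs from $5600$ by
at most $0.37$, so it equals $5600$.\qed

\begin{rmk}
The computation passes several checks that the proof does not use.
\begin{enumerate}
\item Tables 1 and 2 give $y_7=0$ in all thirteen coordinates, as Relation
\ref{remove} predicts.
\item They give $a_{12}=12!\cdot846720$. By the formula for minimal full reflection
factorizations \cite{DLM}, the second factor should be the number of bases of $V$
consisting of positive roots, and it is.
\item If $M$ is replaced by the identity, the two terms of Proposition \ref{formula}
must cancel. Our values of $\Psi$ confirm this to seven digits.
\item Terms of size $10^7$ in Table 4 add up to an integer, to the accuracy of the
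table.
\end{enumerate}
\end{rmk}

\section{Tables}\label{tables}

\noindent\textbf{Table 1: conjugacy classes.} The last column gives the number of
descents to each class. For the exceptional classes, marked $*$, only roots in one
lattice $L$ are counted. In parentheses are the squared lengths of the projections of
a unit vector on the line $Z$ of $ws$. We project to the summands $(U,Z)$ of $V^w$, or
to $V^w$ itself when it is irreducible.

{\small
$$\begin{array}{c|l|r|r|l|l}
&\text{class}&\text{size}&\text{mass}&-f_5/7&\text{descents}\\\hline
\x o&1&1&1&0&\\
\x s&A_1&36&72&9/32&\x o\\
\x p&2A_1&270&1080&9/16&2\x s\\
\x c&A_2&240&720&104/243&3\x s\\
\x t&3A_1&540&4320&27/32&3\x p(1,0)\\
\x u&A_2+A_1&1440&8640&5515/7776&3\x p(0,1/2),\ \x c\\
\x v&A_3&1620&6480&585/1024&2\x p(0,1),\ 4\x c\\
\x g&A_2+2A_1&2160&25920&3851/3888&3\x t(2/3,0),\ 2\x u(1/2,1/2)\\
\x h&2A_2&480&4320&208/243&6\x u(0)\\
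\x i&A_3+A_1&3240&25920&873/1024&2\x t(1,0),\ 4\x u(0,1/2),\ \x v(0,1)\\
\x j&A_4&5184&25920&2232/3125&5\x u(0,4/5),\ 5\x v(0,2/5)\\
\x k&D_4&1440&5760&1381/1944&3\x t(0),\ 9\x v(1)\\
\x l&D_4(a_1)&540&2160&297/512&12\x v(1)\\
\x n&4A_1\ *&45&3240&9/8&4\x t(0)\\
\x A&2A_2+A_1&1440&25920&8843/7776&6\x g(1/2),\ \x h\\
\x B&A_4+A_1&5184&51840&99549/100000&5\x g(1/10),\ 5\x i(2/5),\ \x j(1)\\
\x C&A_5&4320&25920&6665/7776&3\x h,\ 6\x i(0),\ 6\x j(0)\\
\x D&D_5&6480&25920&27945/32768&4\x g(1),\ 4\x i(1),\ 8\x j(5/8),\ 4\x k\\
\x E&D_5(a_1)&4320&17280&178955/248832&3\x i(1),\ 12\x j(5/8),\ 2\x k,\ 3\x l\\
\x G&A_3+2A_1\ *&540&38880&1161/1024&4\x g(1),\ 2\x i(1),\ 2\x n\\
\x H&E_6&4320&12960&41269/41472&6\x A,\ 12\x B,\ 6\x C,\ 12\x D\\
\x I&E_6(a_1)&5760&17280&50648/59049&9\x B,\ 9\x C,\ 9\x D,\ 9\x E\\
\x J&E_6(a_2)&720&2160&469/648&12\x C,\ 24\x E\\
\x L&A_5+A_1\ *&1440&77760&2213/1944&3\x A,\ 6\x B,\ \x C,\ 6\x G\\
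\x Q&3A_2\ *&80&11520&104/81&9\x A
\end{array}$$}

\noindent\textbf{Table 2: multiplication by $S$.} Entry $n$ gives the coordinates of
$S\alpha$, of degree $n$, in terms of those of $\alpha$. The unit has $\x o=1$.

{\small
\begin{verbatim}
 1: s=o
 2: o=12s   p=2s   c=3s
 3: s=o+6p+6c   t=3p   u=3p+c   v=2p+4c
 4: o=24s   pU=2s+4t+4u+4v   pZ=2s+12u   c=3s+3u+9v
    g=3t+2u   h=6u   i=2t+4u+v   j=5u+5v   k=3t+9v   l=12v   n=4t
 5: s=o+9pU+3pZ+12c
    tU=1.5(pU+pZ)+6g+6i          tZ=3pU+6g+4k+3n
    uU=3pU+c+3g+3i+6j            uZ=1.5(pU+pZ)+c+3h+6i+3j
    vU=2pU+4c+2i+4j+4k+2l        vZ=2pZ+4c+12j
    A=6g+h   B=5g+5i+j   C=3h+6i+6j   D=4g+4i+8j+4k
    E=3i+12j+2k+3l   G=4g+2i+2n
 6: o=36s
    pU=2s+4tU+4tZ+8uU+8vU        pZ=2s+4tU+8uU+8uZ+4vZ
    cd=3s+6uZ+18vU               cx=3s+6uU+9vU+9vZ
    gU=tU+2tZ+uU+uZ+3A+B+4D+6G   gZ=3tU+uU+uZ+3A+9B
    iU=2tZ+4uU+vU+4B+4D+2E+3G    iZ=2tU+2uU+2uZ+vZ+6B+6C
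    jU=5uU+5vU+2B+5D+5E          jZ=uU+4uZ+3vU+2vZ+6C+3D+3E
    h=6uU+3A+9C                  k=3tU+4.5(vU+vZ)+9D+3E
    l=6vU+6vZ+12E                n=4tU+12G
    H=6A+12B+6C+12D   I=9(B+C+D+E)   J=12C+24E   L=3A+6B+C+6G   Q=9A
 7: s=o+9pU+9pZ+6cd+12cx
    tU=3pZ+12gZ+12iZ
    tZ=1.5(pU+pZ)+9gU+3gZ+6iU+4k+3n
    uU=3pU+cd+3gU+3gZ+6iU+12jU
    uZ=1.5(pU+pZ+gU+gZ+jU)+cx+3h+3iU+6iZ+7.5jZ
    vU=2pU+4cx+4iU+8jU+8k+4l
    vZ=2pZ+2cd+2cx+2iZ+6jU+10jZ+4k+2l
    A=3gU+3gZ+h+3H+9L+4Q
    B=4.5gU+0.5gZ+3iU+2iZ+jZ+3H+3I+9L
    C=3h+6iU+6jU+3H+6I+J+3L
    D=4gZ+4iZ+3jU+5jZ+4k+6H+6I
    E=3iZ+4.5jU+7.5jZ+2k+3l+9I+3J
    G=4gZ+2iZ+2n+12L
 8: o=48s   pU=2s+12(tZ+uU+vU)   pZ=2s+4tU+4tZ+4uU+16uZ+8vZ
    c=3s+3uU+6uZ+9vU+18vZ
    g=tU+2tZ+2uZ+6A+10B+4D+6G    h=6uU+6A+18C
    i=2tZ+2uU+2uZ+vZ+10B+6C+4D+2E+3G
    j=uU+4uZ+3vU+2vZ+2B+6C+8D+8E
    k=3tU+9vZ+18D+6E   l=12vZ+24E   n=4tU+24G
 9: s=o+6pU+18pZ+24c             t=3pZ+18g+12i+4k+3n
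    u=1.5(pU+pZ)+c+6g+3h+12i+15j v=2pZ+4c+4i+20j+8k+4l
10: o=60s   p=2s+12t+24u+12v   c=3s+12u+36v
11: s=o+30p+30c
12: o=72s
\end{verbatim}}

\noindent\textbf{Table 3: the vectors $y_j$, for $f=f_5/7$.} Coordinates not shown are
zero.

{\small
\begin{verbatim}
     y1: s=-9/32
     y2: o=27/4  c=523/1296
     y3: s=-35/9  v=-835/1728
3600 y4: o=672000  pU=-9500  c=41625  j=1717  k=-9375  l=41750
  80 y5: s=-9000  tZ=1000  uU=72  uZ=36  vU=-1352  vZ=-1056
         C=-28  D=271  E=-756
   8 y6: o=64800  pU=-1968  pZ=-1152  cd=3996  cx=3942  gU=36  h=216
         iU=-228  iZ=-96  jU=120  jZ=120  k=-1053  l=4176
         H=108  I=-310  J=2184
\end{verbatim}}

\noindent\textbf{Table 4: the terms of \eqref{final}.} We write $\omega_n=\nu_n/91$, so
that
$$\omega_2=45,\quad\omega_3=5840,\quad\omega_4=184320,\quad\omega_5=2682864,\quad
\omega_6=23914800,$$
$$\omega_8=754974720,\quad\omega_9=3103615440,\quad\omega_{12}=97955020800 .$$

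{\small
\begin{longtable}{l|l|r|r}
$\varphi$&$c(\varphi)$&$10^{-12}\,\Psi(\varphi)$&$-c\Psi/N$\\\hline\endhead
$\x s$&$144\omega_2$&$3680.67$&$-3.19$\\
$\x p$&$4320\omega_2$&$1993.632$&$-51.87$\\
$\x c$&$2160\omega_3$&$716.571$&$-1209.87$\\
$\x t$&$25920\omega_2$&$-84.814$&$13.24$\\
$\x u$&$17280\omega_2+25920\omega_3$&$-8.0927$&$164.81$\\
$\x v$&$25920(\omega_2+\omega_4)$&$-82.219480$&$52589.72$\\
$\x g$&$103680\omega_2+77760\omega_3$&$1.85530$&$-113.93$\\
$\x h$&$25920\omega_3$&$-2.46973$&$50.04$\\
$\x i$&$155520\omega_2+103680\omega_4$&$8.906493$&$-22790.08$\\
$\x j$&$129600\omega_5$&$2.9886497$&$-139088.54$\\
$\x A$&$51840\omega_2+155520\omega_3$&$0.01195$&$-1.46$\\
$\x B$&$103680\omega_2+259200\omega_5$&$-0.48418720$&$45067.40$\\
$\x C$&$155520(\omega_2+\omega_3+\omega_6)$&$-0.527811914$&$262815.94$\\\hline
$\x k$&$17280\omega_3$&$131.4211$&$-1775.15$\\
$\x l$&$17280\omega_2$&$1691.144$&$-176.01$\\
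$\x n$&$12960\omega_2$&$1.275$&$-0.10$\\
$8\x k+3\x n$&$480\omega_2$&$8754.64$&$-25.31$\\
$4\x k+3\x l-3\x n$&$480\omega_4$&$6902.8450$&$-81743.74$\\
$8\x k+3\x l+3\x n$&$240\omega_6$&$-264.015568$&$202824.40$\\\hline
$\x D$&$207360\omega_2+155520\omega_4$&$-11.421131$&$43835.08$\\
$\x E$&$69120\omega_2+51840\omega_3$&$-46.2472$&$1893.28$\\
$\x G$&$233280\omega_2+77760\omega_4$&$-0.0916991$&$176.05$\\
$4\x E-3\x G$&$2880(\omega_2+\omega_4)$&$-806.17674$&$57294.63$\\
$3\x D+4\x E-3\x G$&$2880\omega_6$&$-318.5965013$&$2937060.58$\\
$3\x D+2\x E+3\x G$&$5760\omega_8$&$16.252379403$&$-9459855.59$\\\hline
$\x H$&$103680\omega_2$&$2.409$&$-1.50$\\
$\x I$&$155520\omega_3$&$7.19101$&$-874.18$\\
$\x L$&$311040\omega_2+466560\omega_3+233280\omega_6$&$0.011192137$&$-8361.48$\\
$\x Q$&$69120\omega_3$&$-0.00166$&$0.09$\\
$\x J-3\x L$&$11520\omega_2$&$219.895$&$-15.26$\\
$18\x H-3\x J+4\x Q$&$270\omega_3$&$3657.999$&$-772.03$\\
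$3\x J+4\x Q$&$1080\omega_3$&$1884.137$&$-1590.60$\\
$3\x H+\x J+6\x L$&$2880\omega_4$&$162.43626$&$-11541.46$\\
$3\x H-\x J+3\x L$&$5760\omega_6$&$296.95455236$&$-5475097.85$\\
$6\x H+8\x I+\x J-12\x L+4\x Q$&$540\omega_6$&$7.623127$&$-13176.69$\\
$6\x H+16\x I+3\x J-4\x Q$&$270\omega_9$&$448.35754674$&$-50288515.27$\\
$6\x H+8\x I+\x J+24\x L+4\x Q$&$270\omega_{12}$&$-17.4883093694$&$61908595.90$\\\hline
Total&&&$\mathbf{5600.00}$
\end{longtable}}

\end{document}
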